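\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\ind}{ind}

\title{The least number of central configurations\\ of the $n$-body problem in dimension $n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the central configurations of the Newtonian $n$-body problem that span a space of dimension $n-2$, known as Dziobek configurations. They include the non-collinear planar configurations of four bodies and the non-planar spatial configurations of five bodies. We prove that any $n$ pairwise distinct positive masses admit at least
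$(n-1)(n-2)(2n+3)/6$
of them up to similarity, and that this number is attained on an open set of masses. For five bodies in space the minimum is $26$, or $52$ if mirror images are counted separately. We also prove that all Dziobek configurations are non-degenerate for generic masses, which answers Smale's non-degeneracy question in dimension $n-2$ for every $n$. The count rests on a combinatorial label that is preserved as the masses vary, and on the computation of the Poincar\'e--Hopf index carried by each label.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the problem of counting the central configurations of $n$ given positive masses. On the line the answer is Moulton's: there are $n!/2$ of them \cite{Mou10}. In dimension $n-1$ there is only the regular simplex. In the intermediate dimensions the number depends on the masses, and one would like to know how small it can be. Our goal is to answer this question in dimension $n-2$, where central configurations are called \textbf{\textit{Dziobek configurations}} \cite{Dzi00,Moe01}.

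The usual source of lower bounds is Morse theory, applied by Smale and Palmore in the plane \cite{Sma71,Pal75} and by Pacella and Merkel in space \cite{Pac87,Mer08}. This approach has two limitations. First, it requires non-degeneracy, and Smale's question of whether non-degeneracy holds for almost all masses \cite{Sma71} is open in general. Second, the topology of the configuration space does not account for all the solutions that one finds. For four bodies in the plane, Palmore's Morse estimate is $24$, whereas Xia's exact count for rapidly decreasing masses is $34$ \cite{Xia91}. It is natural to ask whether rapidly decreasing masses always produce the fewest central configurations. For the plane, see Albouy's discussion in \cite{Alb15}. We prove that in dimension $n-2$ they do, among all pairwise distinct masses.

For $n=4$, the existence of the relevant configurations goes back to MacMillan and Bartky \cite{MB32} in the convex case and to Hampton \cite{Ham02} in the concave case; see also \cite{HM06}. For general $n$, Moeckel proved that Dziobek configurations are finite in number for generic masses \cite{Moe01}, and Albouy, Fu and Sun studied their symmetries \cite{Alb03,AFS08}. The finiteness problem has seen much progress since then, for five bodies in space \cite{HJ11} and in the plane \cite{AK12,LL26,Tom26}. Finiteness implies neither non-degeneracy nor a lower bound. To our knowledge, the least number of Dziobek configurations was not known for any $n\geq5$.

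\subsection{Contributions}

Throughout, bodies are numbered and configurations are counted up to similarity, reflections included. We write
\begin{equation}\label{eq:nu}
\nu_n=\frac{(n-1)(n-2)(2n+3)}{6}.
\end{equation}

Our main contribution is Theorem~\ref{thm:main}: pairwise distinct masses admit at least $\nu_n$ Dziobek configurations, and this is sharp. No non-degeneracy is assumed. The bound splits into sharp bounds for each geometric type, listed in Table~\ref{tab}. As a consequence, the existence theorems of MacMillan--Bartky and Hampton hold for every $n\geq 4$ and all positive masses (Corollary~\ref{cor:all}).

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc|c}
$n$ & 3&4&5&6&7&8& in general\\ \hline
concave &3&8&15&24&35&48& $n(n-2)$\\
convex &0&3&11&26&50&85& $\nu_{n-1}$\\
total &3&11&26&50&85&133& $\nu_n$
\end{tabular}
\caption{The least number of Dziobek configurations of $n$ pairwise distinct masses.}
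\label{tab}
\end{table}

Our second contribution is Theorem~\ref{thm:morse}: outside a proper algebraic set of masses, all Dziobek configurations are non-degenerate. This strengthens the finiteness theorem of \cite{Moe01}. Together with the index formula of Corollary~\ref{cor:index}, it determines the signed number of Dziobek configurations for generic masses.

The main tool is Theorem~\ref{thm:real}, which says that every real solution of Dziobek's algebraic equations comes from a Euclidean configuration of dimension exactly $n-2$. It prevents solutions from being lost by flattening when the masses vary, and so makes an index argument possible.

\subsection{The parameter region}

The parameters are the masses $m=(m_1,\dots,m_n)\in(0,\infty)^n$, with $n\geq3$. When they are pairwise distinct we may renumber the bodies so that $m$ lies in the convex cone
\[
\calK_n=\{m: m_1>m_2>\dots>m_n>0\}.
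\]
We say that a statement holds for \textbf{\textit{rapidly decreasing masses}} if it holds for every $m\in\calK_n$ in which each $m_j$, $j\geq3$, is below a positive threshold depending on $m_1,\dots,m_{j-1}$.

\subsection{Organization of the paper}

Sec.~\ref{sec:pre} recalls the variational setting and Dziobek's relations. In Sec.~\ref{sec:system} we reduce the problem to a system of $n+1$ scalar equations and prove that the reduction is exact. Sec.~\ref{sec:general} introduces the labels and the topological restrictions attached to them. Generic non-degeneracy is proved in Sec.~\ref{sec:nondeg}. In Sec.~\ref{sec:small} we state the classification for rapidly decreasing masses, and in Sec.~\ref{sec:main} we deduce the main theorem. Some open questions are listed in Sec.~\ref{sec:future}. Appendix~\ref{app:standard} collects two standard lemmas, and Appendix~\ref{app:proofs} contains the proofs of the results of Sec.~\ref{sec:small}.

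\section{Preliminaries}\label{sec:pre}

The material in this section is classical; see \cite{Moe01,Alb03}.

\subsection{Central configurations as critical points}

Let $q_1,\dots,q_n$ be distinct points of a Euclidean space. Put $r_{ij}=|q_i-q_j|$, $s_{ij}=r_{ij}^2$ and $M=\sum m_i$, and let $q_G$ be the center of mass. The configuration is \textbf{\textit{central}} if $\sum_{j\ne i}m_jr_{ij}^{-3}(q_i-q_j)=\lambda(q_i-q_G)$ for all $i$ and some $\lambda$, which is necessarily positive. We fix the scale by requiring $\lambda=M$. The equations become
\begin{equation}\label{eq:cc}
\sum_{j\neq i}m_j(1-r_{ij}^{-3})(q_i-q_j)=0,\qquad i=1,\dots,n.
\end{equation}
Their solutions are the critical points of
\[
W_m=\sum_{i<j}m_im_j\,\psi(r_{ij}),\qquad \psi(r)=\frac1r+\frac{r^2}{2}.
\]
Let $U$ be the Newtonian potential and $I$ the moment of inertia about $q_G$. Along each ray of dilations, $W_m$ has a single critical point, a non-degenerate minimum with value $\frac32(MIU^2)^{1/3}$. Hence the index and nullity of a critical point of $W_m$, modulo isometries, agree with the usual ones for the restriction of $U$ to $I=1$.

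\subsection{The manifold of configurations of dimension $n-2$}

An \textbf{\textit{affine dependency}} of a configuration is a vector $a$ with $\sum a_i=0$ and $\sum a_iq_i=0$. To any numbers $s_{ij}=s_{ji}$, $i\ne j$, associate the quadratic form
\begin{equation}\label{eq:Q}
Q_s(a)=-\sum_{i\neq j}s_{ij}a_ia_j\qquad\text{on the hyperplane }\ \sum a_i=0 .
\end{equation}
The map $s\mapsto Q_s$ is a linear isomorphism onto the quadratic forms on this hyperplane. By Schoenberg's criterion \cite{Sch35}, the $s_{ij}$ are the squared distances of a Euclidean configuration if and only if $Q_s$ is positive semidefinite. In that case $Q_s(a)=2|\sum a_iq_i|^2$, so the kernel of $Q_s$ is the space of affine dependencies.

Let $\calS_n$ be the manifold of collision-free configurations that span $\R^{n-2}$, modulo isometries. The squared distances identify it with the set of $s$ with positive entries for which $Q_s$ is positive semidefinite with a one-dimensional kernel $\R\Delta$. This is a smooth hypersurface, whose tangent space is
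\begin{equation}\label{eq:tangent}
\Big\{\dot s:\ \sum_{i<j}\Delta_i\Delta_j\dot s_{ij}=0\Big\}.
\end{equation}
Since there are no collisions, $\Delta$ has at least three non-zero entries. The Dziobek configurations are the critical points of $W_m$ on $\calS_n$. We denote their set by $\calD(m)$. Non-degeneracy and the Morse index, written $\ind$, always refer to $W_m$ on $\calS_n$.

A point of $\calS_n$ is \textbf{\textit{concave}}, with \textbf{\textit{interior body}} $k$, if $\Delta_k\Delta_j<0$ for all $j\neq k$. This means that $q_k$ is interior to the simplex formed by the other bodies. It is \textbf{\textit{convex}} if $\Delta$ has at least two positive and at least two negative entries. This means that no body lies in the convex hull of the others.

\subsection{Dziobek's relations}

\begin{lemma}\label{lem:dziobek}
For each configuration in $\calD(m)$ there is a non-zero $x\in\R^n$, unique up to sign, such that $\Delta=(m_1x_1,\dots,m_nx_n)$ is an affine dependency and
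\begin{equation}\label{eq:dziobek}
r_{ij}^{-3}=1-x_ix_j,\qquad i\neq j .
\end{equation}
Moreover, $c=\sum_{j\ne i}\Delta_js_{ij}$ does not depend on $i$.
\end{lemma}

\begin{proof}
Let $\Delta\neq0$ be an affine dependency. The sum $\sum_j\Delta_j|p-q_j|^2$ is independent of the point $p$, which gives the last assertion. Consider the symmetric matrix with off-diagonal entries $m_im_j(1-r_{ij}^{-3})$ and zero row sums. By \eqref{eq:cc} its rows are affine dependencies, so it equals $\kappa\Delta\Delta^T$ for some $\kappa\in\R$. Thus $s_{ij}-1$ has the sign of $\kappa\Delta_i\Delta_j$. On the other hand, $Q_s(\Delta)=0$ gives
\[
\sum_{i\ne j}\Delta_i\Delta_j(s_{ij}-1)=\sum_i\Delta_i^2>0 .
\]
Hence $\kappa>0$. Scale $\Delta$ so that $\kappa=1$, and put $x_i=\Delta_i/m_i$.
\end{proof}

\section{Dziobek's system}\label{sec:system}

\subsection{Setting of the problem}

Define
\[
h(t)=(1-t)^{-2/3},\qquad t<1 .
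\]
This function satisfies $h(0)=1$, $h'>0$ and $h''>0$, and tends to $+\infty$ as $t\to1$. Relation \eqref{eq:dziobek} reads $s_{ij}=h(x_ix_j)$. Therefore every Dziobek configuration gives a solution $(x,c)$ of
\begin{equation}\label{eq:system}
E_0:=\sum_jm_jx_j=0,\qquad E_i:=\sum_{j\neq i}m_jx_j\,h(x_ix_j)-c=0,\quad i=1,\dots,n.
\end{equation}
By a \textbf{\textit{solution}} of \eqref{eq:system} we always mean a real one with $x\neq0$ and $x_ix_j<1$ for $i\ne j$. We keep the notation $\Delta_i=m_ix_i$. Note that $x$ has entries of both signs, and that $(-x,-c)$ is a solution as well.

\begin{lemma}\label{lem:xi}
Let $(x,c)$ be a solution of \eqref{eq:system}. There is a unique $\xi\in\R$ such that $\xi x_j<1$ for all $j$ and
\begin{equation}\label{eq:xi}
\sum_j\Delta_j\,h(\xi x_j)=c .
\end{equation}
The number $\xi$ has the sign of $c$ and satisfies $\xi^2<1$. For every $i$, the difference $x_i-\xi$ has the sign of $x_i$. In particular, $\xi=0$ if some $x_i$ vanishes.
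\end{lemma}

\begin{proof}
Let $f(t)=\sum_j\Delta_jh(tx_j)$ on the interval $J=(1/\min x_j,\,1/\max x_j)$. We have $f(0)=0$ and $f'(t)=\sum_jm_jx_j^2h'(tx_j)>0$, and $f$ tends to $-\infty$ and $+\infty$ at the endpoints. This gives the existence, the uniqueness and the sign of $\xi$.

If $x_i^2<1$, then $x_i\in J$, and $E_i=0$ gives $f(x_i)-f(\xi)=m_ix_ih(x_i^2)$. So $x_i-\xi$ has the sign of $x_i$. If $x_i\geq1$, then $\xi<1/x_i\leq x_i$, and the case $x_i\le-1$ is symmetric. Finally, if $\xi\neq0$, take $x_i$ of the same sign as $\xi$. Then $\xi^2<\xi x_i<1$.
\end{proof}

\subsection{Realization of the solutions}

System \eqref{eq:system} says that $\Delta$ lies in the kernel of $Q_s$, but it does not say that $Q_s$ is semidefinite or that this kernel is a line. Both facts turn out to be automatic. Moreover, the number $\xi$ determines an equilibrium position for an additional massless body, which we number $0$.

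\begin{theorem}\label{thm:real}
Let $(x,c)$ be a solution of \eqref{eq:system}, and put $x_0=\xi$ and $m_0=0$. There are points $q_0,q_1,\dots,q_n$ spanning $\R^{n-1}$ such that
\[
|q_i-q_j|^2=h(x_ix_j),\qquad 0\le i<j\le n .
\]
The points $q_1,\dots,q_n$ span a hyperplane, and \eqref{eq:cc} holds for $i=0,\dots,n$. Consequently, $\calD(m)$ is in bijection with the solutions of \eqref{eq:system} modulo sign.
\end{theorem}

\begin{proof}
Indices run from $0$ to $n$, and $\Delta_0=0$. For $i\neq j$ set $s_{ij}=h(x_ix_j)$ and
\[
\alpha_i=h(x_i\xi)-\tfrac12h(\xi^2),\qquad
d_{ij}=s_{ij}-\alpha_i-\alpha_j=h(x_ix_j)-h(x_i\xi)-h(\xi x_j)+h(\xi^2).
\]
If $\Delta_i=0$, then $x_i=\xi$ by Lemma~\ref{lem:xi}. In this case $2\alpha_i=h(\xi^2)$ and $d_{ij}=0$ for all $j$. We claim that
\begin{equation}\label{eq:sign}
d_{ij}\Delta_i\Delta_j>0\qquad\text{whenever }\Delta_i\Delta_j\neq0 .
\end{equation}
After a change of sign we may assume $\xi\geq0$. There are three cases.
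\begin{itemize}
\item If $x_i,x_j>0$, then $d_{ij}$ is the integral of $\partial_a\partial_b\,h(ab)=h'(ab)+ab\,h''(ab)>0$ over the rectangle $[\xi,x_i]\times[\xi,x_j]$. So $d_{ij}>0$.
\item If $x_i,x_j<0$, then $h(x_ix_j)+h(\xi^2)>2\geq h(x_i\xi)+h(\xi x_j)$. So $d_{ij}>0$.
\item If $x_i>0>x_j$, then $x_i>\xi$ gives $h(x_ix_j)<h(\xi x_j)$ and $h(\xi^2)\leq h(x_i\xi)$. So $d_{ij}<0$.
\end{itemize}

By \eqref{eq:xi} and $\sum\Delta_j=0$ we have $\sum_j\alpha_j\Delta_j=c$. Hence, for $i\geq1$, the equation $E_i=0$ gives
\begin{equation}\label{eq:row}
\sum_{j\neq i}d_{ij}\Delta_j=c+\alpha_i\Delta_i-(c-\alpha_i\Delta_i)=2\alpha_i\Delta_i .
\end{equation}
On the hyperplane $\sum a_i=0$ we have $Q_s(a)=2\sum_i\alpha_ia_i^2-\sum_{i\ne j}d_{ij}a_ia_j$. Using \eqref{eq:row} to eliminate $\alpha_i$ when $\Delta_i\ne0$, we obtain
\[
Q_s(a)=h(\xi^2)\sum_{\Delta_i=0}a_i^2+\sum_{\substack{i<j\\ \Delta_i\Delta_j\neq0}}d_{ij}\Delta_i\Delta_j\Big(\frac{a_i}{\Delta_i}-\frac{a_j}{\Delta_j}\Big)^2 .
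\]
By \eqref{eq:sign}, $Q_s$ is positive semidefinite with kernel $\R\Delta$. Schoenberg's criterion provides $n+1$ points whose only affine dependencies are the multiples of $\Delta$. Since $\Delta_0=0$, the dimensions are as stated. Finally,
\[
\sum_{j\ne i}m_j(1-r_{ij}^{-3})(q_i-q_j)=x_i\sum_j\Delta_j(q_i-q_j)=0 . \qedhere
\]
\end{proof}

\section{Classification of Dziobek configurations: general considerations}\label{sec:general}

\subsection{Compactness}

\begin{lemma}\label{lem:bounds}
Every configuration in $\calD(m)$ satisfies $m_im_j/(2M^2)\leq r_{ij}\leq2$.
\end{lemma}

\begin{proof}
If $x_ix_j\leq0$, then $r_{ij}\le1$ by \eqref{eq:dziobek}. Otherwise, choose $x_k$ of the sign opposite to that of $x_i$ and $x_j$, and get $r_{ij}\le r_{ik}+r_{kj}\leq2$. The derivative of $W_m$ along dilations vanishes, so
\[
\sum_{i<j} \frac{m_im_j}{r_{ij}}=\sum_{i<j} m_im_jr_{ij}^2\leq2M^2 .\qedhere
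\]
\end{proof}

\begin{proposition}\label{prop:compact}
For every compact $K\subset(0,\infty)^n$, the set $\{(m,q): m\in K,\ q\in\calD(m)\}$ is compact in $K\times\calS_n$.
\end{proposition}

\begin{proof}
Consider a sequence in this set along which the masses converge. By Lemma~\ref{lem:bounds}, the products $x_ix_j$, $i\neq j$, are bounded and do not exceed $7/8$. If some $|x_i|$ tended to infinity along a subsequence, all other entries would tend to zero, contradicting $E_0=0$. So we may assume that $x$ converges. The limit is non-zero, because each $Q_s$ in the sequence is degenerate, while $Q_s$ is definite when all $s_{ij}=1$. The limit is therefore a solution of \eqref{eq:system}, and Theorem~\ref{thm:real} shows that the limiting distances define a Dziobek configuration.
\end{proof}

For $n=5$, the fact that spatial central configurations cannot converge to a planar one is due to Albouy and Fernandes \cite{AF24}.

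\subsection{The label of a configuration}

The second part of the following lemma is a special case of an observation in \cite{Alb03,AFS08}.

\begin{lemma}\label{lem:ties}
Every Dziobek configuration is either concave or convex. If the masses are pairwise distinct, then the non-zero entries of $x$ are pairwise distinct.
\end{lemma}

\begin{proof}
Suppose that the configuration is not convex. After a change of sign, $x$ has exactly one negative entry $x_k$. Then $E_k=0$ gives $c>0$, whereas $x_i=0$ would give $c=\sum_j\Delta_j=0$. So no entry vanishes, and the configuration is concave.

If $x_i=x_k$ with $i\ne k$, then $0=E_i-E_k=(m_k-m_i)\,x_i\,s_{ik}$. For distinct masses this forces $x_i=0$.
\end{proof}

Assume that the masses are pairwise distinct, and list the bodies of a Dziobek configuration by decreasing values of $x_i$. We define its \textbf{\textit{label}} as follows:
\begin{itemize}
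\item for a concave configuration, the label consists of the interior body and the complete list;
\item for a convex configuration, the label consists of the first two and the last two entries of the list, in their order.
\end{itemize}
Since $x$ is defined up to sign, a list is identified with its reverse. Concave and convex labels are regarded as different. The label is well defined by Lemma~\ref{lem:ties}: ties occur only among zero entries, and these are never among the four extreme entries of a convex configuration.

\begin{remark}
We do not use the complete list in the convex case, because several entries of $x$ may pass through zero simultaneously as the masses vary.
\end{remark}

\subsection{Topological restrictions}

For $m\in\calK_n$ and a label $L$, let $\calD_L(m)\subset\calD(m)$ be the set of configurations with label $L$. The index of a compact isolated set of zeros of a vector field is recalled in Appendix~\ref{app:standard}. Gradients are taken with respect to any fixed Riemannian metric on $\calS_n$.

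\begin{proposition}\label{prop:index}
For each label $L$, the Poincar\'e--Hopf index of $\nabla W_m$ at $\calD_L(m)$ is independent of $m\in\calK_n$. The index at $\calD(m)$ is independent of $m\in(0,\infty)^n$.
\end{proposition}

\begin{proof}
Join two mass vectors by a segment $m(t)$. By Proposition~\ref{prop:compact}, the set $Z=\{(t,q):q\in\calD(m(t))\}$ is compact, and Lemma~\ref{lem:homotopy} gives the second assertion.

Suppose now that the segment lies in $\calK_n$. The vector $x$ depends continuously on the point of $Z$, up to sign. By Lemma~\ref{lem:ties}, the label is determined by strict inequalities, so it is locally constant on $Z$. The part of $Z$ with label $L$ is therefore compact and relatively open, and Lemma~\ref{lem:homotopy} applies to it.
\end{proof}

\section{Non-degeneracy for generic masses}\label{sec:nondeg}

We first show that the solutions of \eqref{eq:system}, with the masses included among the unknowns, form a smooth manifold.

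\begin{proposition}\label{prop:submersion}
The map $(m,x,c)\mapsto(E_0,\dots,E_n)$ is a submersion at every solution of \eqref{eq:system} with pairwise distinct masses.
\end{proposition}

\begin{proof}
Suppose that $a_0\,dE_0+\sum_{i=1}^na_i\,dE_i=0$. In what follows $i$ and $j$ run from $1$ to $n$. Put $A_j=a_0+\sum_{i\neq j}a_is_{ij}$. The coefficients of $dc$, $dm_j$ and $dx_j$ give, respectively,
\begin{equation}\label{eq:coker}
\sum_ia_i=0,\qquad x_jA_j=0,\qquad m_jA_j+\sum_{i\neq j}h'(x_ix_j)\,x_i\,(a_i\Delta_j+a_j\Delta_i)=0 .
\end{equation}

Let $T=\{i:x_i\neq0\}$. For $i\in T$ put $y_i=a_i/\Delta_i$ and $w_i=m_ix_i^2>0$. If $j\in T$, then $A_j=0$, and the last equation of \eqref{eq:coker} becomes
\[
\sum_{i\in T\setminus\{j\}}h'(x_ix_j)\,w_i\,(y_i+y_j)=0 .
\]
Multiplying by $w_jy_j$ and summing over $j\in T$, we find
\[
\sum_{i<j,\ i,j\in T}h'(x_ix_j)\,w_iw_j\,(y_i+y_j)^2=0 .
\]
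Thus $y_i+y_j=0$ for all distinct $i,j\in T$. Since $T$ has at least three elements, $a_i=0$ for all $i\in T$.

Now $s_{ij}=1$ whenever $i\notin T$. Together with $\sum a_i=0$, this gives $A_j=a_0-a_j$ for every $j$. Taking $j\in T$ we get $a_0=0$. For $j\notin T$, the last equation of \eqref{eq:coker} reads
\[
a_j\Big(h'(0)\sum_{i\in T}w_i-m_j\Big)=0 .
\]
Since the masses are distinct, at most one $a_j$ is non-zero. As their sum is zero, they all vanish.
\end{proof}

\begin{theorem}[Generic non-degeneracy]\label{thm:morse}
For every $n\geq3$ there is a non-zero polynomial $R_n$ such that, if $m\in(0,\infty)^n$ and $R_n(m)\neq0$, then all configurations in $\calD(m)$ are non-degenerate.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:submersion}, the solutions $(m,x,c)$ with distinct masses form a smooth semialgebraic manifold of dimension $n$. The critical values of its projection to $m$ form a semialgebraic set, which has measure zero by Sard's theorem. Hence there is a non-zero polynomial $R_n$ that vanishes on this set and on the hyperplanes $m_i=m_j$. If $R_n(m)\neq0$, the Jacobian of $(E_0,\dots,E_n)$ with respect to $(x,c)$ is invertible at every solution.

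Fix such an $m$. Let $s(t)$ be a smooth curve in $\calS_n$ such that $s(0)\in\calD(m)$ and $\dot s(0)$ is in the kernel of the Hessian. Then the differential of $W_m|_{\calS_n}$ at $s(t)$ is $O(t^2)$. We have $\partial W_m/\partial s_{ij}=\frac12m_im_j(1-r_{ij}^{-3})$, so \eqref{eq:tangent} gives
\[
m_im_j\big(1-r_{ij}(t)^{-3}\big)=\kappa(t)\Delta_i(t)\Delta_j(t)+O(t^2),
\]
where $\Delta(t)$ is a smooth non-zero affine dependency and $\kappa$ is smooth. By Lemma~\ref{lem:dziobek} we have $\kappa(0)>0$, so we may rescale $\Delta(t)$ to make $\kappa\equiv1$. Put $x_i(t)=\Delta_i(t)/m_i$ and $c(t)=\sum_{j\ne i}\Delta_j(t)s_{ij}(t)$, which is independent of $i$. Then $s_{ij}(t)=h(x_i(t)x_j(t))+O(t^2)$, so $(x(t),c(t))$ satisfies \eqref{eq:system} up to $O(t^2)$. The invertibility of the Jacobian gives $\dot x(0)=0$, and therefore $\dot s(0)=0$.
\end{proof}

\section{Classification for rapidly decreasing masses}\label{sec:small}

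By Proposition~\ref{prop:index}, the index of each label may be computed at a single point of $\calK_n$. We choose rapidly decreasing masses and add the bodies one at a time, which is the method used by Xia in the plane \cite{Xia91}. The additional point to be established is that no two solutions have the same label.

\subsection{Libration points of the regular simplex}

Let $k\geq2$, and place masses $m_1>\dots>m_k>0$ at the vertices $q_1,\dots,q_k$ of a regular simplex with unit edges in $\R^{k-1}$. A \textbf{\textit{libration point}} is a critical point $p\in\R^{k-1}$ of
\begin{equation}\label{eq:V}
V_k(p)=\sum_{j=1}^km_j\,\psi(r_j),\qquad r_j=|p-q_j| .
\end{equation}
It is called concave or convex according to the type of $(q_1,\dots,q_k,p)\in\calS_{k+1}$. Its label is defined as before, from the list that starts with $p$ and continues with the vertices by decreasing distance to $p$. Lemma~\ref{lem:simplex} shows that this is well defined.

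\begin{proposition}\label{prop:libration}
For rapidly decreasing masses, the libration points of $V_k$ are non-degenerate and have pairwise different labels. There are $k^2-1$ of them, namely $2j+3$ of index $j$ for each $0\le j\le k-2$. The interior body is $p$ for exactly $k-1$ of them, and each vertex is the interior body of exactly one.
\end{proposition}

The proof is an induction on $k$. As $m_k\to0$, a libration point approaches a libration point of the face opposite to $q_k$, or the mirror image of $q_k$ in this face, or $q_k$ itself. In the last case its direction of approach is an eigenvector of the Hessian of $V_{k-1}$ at $q_k$, and these eigenvectors can be computed explicitly. The details are given in Sec.~\ref{app:libration}.

\subsection{Dziobek configurations}

\begin{proposition}\label{prop:hier}
For rapidly decreasing masses, the configurations in $\calD(m)$ are non-degenerate and have pairwise different labels. There are $\nu_n$ of them, namely $(j+1)(j+3)$ of index $j$ for each $0\le j\le n-3$. Each body is the interior body of exactly $n-2$ of them.
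\end{proposition}

Here there are two possibilities as $m_n\to0$. Either the first $n-1$ bodies approach a Dziobek configuration and the last one approaches the point $q_0$ of Theorem~\ref{thm:real}, or they approach a regular simplex and the last one approaches a libration point. The details are given in Sec.~\ref{app:hier}.

\section{The least number of Dziobek configurations}\label{sec:main}

\begin{theorem}[Sharp lower bound]\label{thm:main}
Let $n\geq3$, and let $m_1,\dots,m_n$ be pairwise distinct positive masses. Then, up to similarity:
\begin{enumerate}
\item each body is the interior body of at least $n-2$ concave Dziobek configurations;
\item there are at least $(n-2)(n-3)(2n+1)/6$ convex Dziobek configurations;
\item there are at least $\nu_n=(n-1)(n-2)(2n+3)/6$ Dziobek configurations in total.
\end{enumerate}
All these bounds are attained simultaneously on a non-empty open set of masses.
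\end{theorem}

\begin{proof}
Renumber the bodies so that $m\in\calK_n$, and take $m^*\in\calK_n$ for which Proposition~\ref{prop:hier} holds. For each of the $\nu_n$ labels $L$ that occur at $m^*$, the set $\calD_L(m^*)$ is a single non-degenerate critical point, so its Poincar\'e--Hopf index is $\pm1$. By Proposition~\ref{prop:index}, the set $\calD_L(m)$ has the same index, and is therefore non-empty. The label records the type and the interior body, and $\nu_n-n(n-2)=\nu_{n-1}$. This proves the three bounds.

They are equalities at $m^*$. By non-degeneracy and Proposition~\ref{prop:compact}, they remain equalities near $m^*$.
\end{proof}

\begin{corollary}
Five pairwise distinct positive masses have at least $52$ non-planar central configurations in $\R^3$, up to translations, rotations and positive dilations. At least $30$ are concave and at least $22$ are convex. These numbers cannot be improved.
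\end{corollary}

\begin{proof}
No rotation takes a numbered configuration spanning $\R^3$ to its mirror image. So each class counted in Theorem~\ref{thm:main} splits in two.
\end{proof}

The next two statements allow equal masses.

\begin{corollary}\label{cor:all}
Let $n\geq4$. For all positive masses there is a convex Dziobek configuration, and for every $k$ there is a concave one with interior body $k$.
\end{corollary}

\begin{proof}
Approximate the masses by pairwise distinct ones, and choose configurations of the required type by Theorem~\ref{thm:main}. By Proposition~\ref{prop:compact}, a subsequence converges to a Dziobek configuration. The $n+1$ types are disjoint open subsets of $\calS_n$, and by Lemma~\ref{lem:ties} the limit lies in one of them. Hence it has the type of the approximating configurations.
\end{proof}

\begin{corollary}\label{cor:index}
If all configurations in $\calD(m)$ are non-degenerate, and in particular if $R_n(m)\neq0$, then
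\[
\sum_{q\in\calD(m)}(-1)^{\ind q}=\frac{1+(-1)^n}{2}-(-1)^n\binom n2 .
\]
\end{corollary}

\begin{proof}
By Propositions~\ref{prop:index} and~\ref{prop:hier}, the sum equals $\sum_{j=0}^{n-3}(-1)^j(j+1)(j+3)$. The closed form follows by induction on $n$.
\end{proof}

\section{Future work}\label{sec:future}

The following questions are not answered by our results.
\begin{enumerate}
\item Do generic masses always have at least $(j+1)(j+3)$ Dziobek configurations of index $j$? The Poincar\'e--Hopf index controls only the parity of $j$.
\item What is the least number of Dziobek configurations when equal masses are allowed?
\item Is there an analogue of the label in lower dimensions? The first case is the planar five-body problem, to which neither our count nor Theorem~\ref{thm:morse} applies.
\end{enumerate}

\begin{appendices}

\section{Two standard lemmas}\label{app:standard}

Let $X$ be a smooth vector field on a manifold $N$. Let $C$ be a compact set of zeros with a relatively compact open neighborhood $O$ whose closure contains no other zeros. The \textbf{\textit{Poincar\'e--Hopf index}} of $X$ at $C$ is the sum of the indices of the zeros in $O$ of a small perturbation of $X$ whose zeros are non-degenerate. It does not depend on $O$ or on the perturbation (see \cite{GP74}). It vanishes if $C$ is empty. If $X$ is a gradient and $C$ consists of non-degenerate critical points, it equals $\sum_{y\in C}(-1)^{\ind y}$.

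\begin{lemma}\label{lem:homotopy}
Let $X_t$, $t\in[0,1]$, be a smooth family of vector fields on $N$. Let $C$ be a compact and relatively open subset of $Z=\{(t,y):X_t(y)=0\}$. Then the index of $X_t$ at the slice $C_t$ is independent of $t$.
\end{lemma}

\begin{proof}
Fix $t_0$, and choose a neighborhood $O$ of $C_{t_0}$ as above. Since $C$ is compact and $Z\setminus C$ is closed, the same $O$ is admissible for $C_t$ when $t$ is near $t_0$. So the index is locally constant.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $W(y)$ and $V(y,p)$ be smooth functions. Suppose that $y_0$ is a non-degenerate critical point of $W$, of index $i$, and that $p_0$ is a non-degenerate critical point of $V(y_0,\cdot)$, of index $j$. Then there is a neighborhood of $(y_0,p_0)$ in which $W+\varepsilon V$ has exactly one critical point for all small $\varepsilon>0$. This point is non-degenerate, has index $i+j$, and tends to $(y_0,p_0)$ as $\varepsilon\to0$.
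\end{lemma}

\begin{proof}
Apply the implicit function theorem to the equations $W_y+\varepsilon V_y=0$ and $V_p=0$. At $\varepsilon=0$ their Jacobian is block triangular and invertible. In the Hessian of $W+\varepsilon V$, the block $W_{yy}+O(\varepsilon)$ has Schur complement $\varepsilon(V_{pp}+O(\varepsilon))$, which gives the index.
\end{proof}

\section{Analytical proofs}\label{app:proofs}

\subsection{Proof of Proposition~\ref{prop:libration} on libration points}\label{app:libration}

Write $p=\sum b_jq_j$ with $\sum b_j=1$. Realizing the simplex by the standard basis of $\R^k$ divided by $\sqrt2$, we find
\begin{equation}\label{eq:bary}
r_j^2=\gamma-b_j,\qquad\text{where }\ \gamma=\tfrac12\big(1+|b|^2\big).
\end{equation}
Listing the vertices by decreasing $r_j$ is thus the same as listing them by increasing $b_j$. The vector $(-b,1)$ is an affine dependency of $(q_1,\dots,q_k,p)$.

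\begin{lemma}\label{lem:simplex}
At a libration point of $V_k$ the following statements hold.
\begin{enumerate}
\item[(i)] There is $\sigma>0$ such that $m_j(r_j^{-3}-1)=\sigma b_j$ for all $j$.
\item[(ii)] The point is concave or convex. If $p$ is the interior body then $\gamma<1$, and if a vertex is the interior body then $\gamma>1$.
\item[(iii)] The non-zero $b_j$ are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $\nabla V_k=0$ reads $\sum m_j(1-r_j^{-3})(p-q_j)=0$. Up to a factor, the only linear relation among the vectors $p-q_j$ is $\sum b_j(p-q_j)=0$. This gives (i) for some real $\sigma$. Each term $b_j(1-r_j^2)$ then has the sign of $\sigma b_j^2$. By \eqref{eq:bary} these terms add up to $\gamma>0$, so $\sigma>0$.

If the point is not convex, then either all $b_j\geq0$, or exactly one $b_j$ is positive. Since $p$ is not a vertex, we have $|b|<1$ in the first case and $|b|>1$ in the second. So $\gamma<1$ or $\gamma>1$, respectively. If some $b_j$ vanished, (i) would give $r_j=1$, and \eqref{eq:bary} would give $\gamma=1$. Hence no $b_j$ vanishes, which proves (ii).

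If $b_i=b_j$ with $i\ne j$, then $r_i=r_j$, and (i) gives $(m_i-m_j)(r_i^{-3}-1)=0$. Hence $r_i=1$ and $b_i=0$.
\end{proof}

We prove the proposition by induction on $k$. For $k=2$, the function $V_2$ has positive second derivative on each of the three intervals determined by $q_1,q_2$, and tends to $+\infty$ at their ends. It has three non-degenerate minima, with three different interior bodies.

Let $k\geq3$. Fix $m_1,\dots,m_{k-1}$ for which the statement holds, and let $m_k\to0$. We regard $V_{k-1}$ as a function on $\R^{k-1}$, and denote by $\Pi$ the hyperplane through $q_1,\dots,q_{k-1}$. By Lemma~\ref{lem:simplex}(i) some $r_j$ is less than $1$, so the libration points remain bounded. They stay away from $q_j$ for $j<k$, since the term of $q_j$ would be the only unbounded one in $\nabla V_k$. Hence they can accumulate only at $q_k$ or at critical points of $V_{k-1}$. At a critical point outside $\Pi$ the vectors $p-q_j$, $j<k$, are independent, so all their lengths are $1$. Such a point is $q_k$ or its mirror image in $\Pi$. We examine the three possibilities in turn.

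\paragraph{(a) Near $\Pi$.} Let $p^0\in\Pi$ be a libration point of the first $k-1$ masses. By reflection symmetry, the Hessian of $V_{k-1}$ at $p^0$ splits into a part tangent to $\Pi$ and a normal part. The normal eigenvalue is $\sum_{j<k}m_j(1-r_j^{-3})=-\sigma<0$. So $p^0$ continues to exactly one libration point of $V_k$, which is non-degenerate and whose index is larger by one.

Along this continuation $b_k\to0$, while the other coordinates tend to those of $p^0$. In particular, $k$ is not the last entry of the list. If $p^0$ is convex, the label is unchanged and does not contain $k$. Suppose that $p^0$ is concave. Then $r_k^2\to\gamma(p^0)$. By Lemma~\ref{lem:simplex}(i) and (ii), we have $b_k>0$ if the interior body of $p^0$ is $p$, and $b_k<0$ if it is a vertex. In both cases the new point is concave with the same interior body, and deleting $k$ from its list gives the list of $p^0$. So the points of type (a) have pairwise different labels.

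\paragraph{(b) Near the mirror image of $q_k$.} Since $\psi'(1)=0$ and $\psi''(1)=3$, the Hessian of $V_{k-1}$ at $q_k$ is the positive definite matrix
\[
A=3\sum_{j<k}m_j\,e_je_j^T,\qquad e_j=q_j-q_k .
\]
By symmetry, the mirror image of $q_k$ is a non-degenerate minimum of $V_{k-1}$. It continues to exactly one libration point, non-degenerate and of index $0$. In the limit, $b_k=-1$ and $b_j=2/(k-1)$ for $j<k$. So this point is convex, and the second entry of its label is $k$.

\paragraph{(c) Near $q_k$.} For $p=q_k+u$ the equation $\nabla V_k=0$ is
\[
Au+m_ku-m_k\frac{u}{|u|^3}+O(|u|^2)=0 .
\]
For solutions with $u\to0$, the ratio $|u|^3/m_k$ is therefore bounded above and away from zero. Put $u=m_k^{1/3}v$ and divide by $m_k^{1/3}$. On compact sets not containing $v=0$, the equation converges in $C^1$ to
\[
Av-|v|^{-3}v=0 .
\]
The solutions of this equation are the eigenvectors $v$ of $A$ whose eigenvalue is $\theta=|v|^{-3}$.

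To find them, write $v=\sum_{j<k}\beta_je_j$ and $B=\sum\beta_j$. Since $|e_j|=1$ and $e_i\cdot e_j=\frac12$ for $i\ne j$, we have $e_j\cdot v=\frac12(\beta_j+B)$. With $\tau=2\theta/3$, the equation $Av=\theta v$ becomes $m_j(\beta_j+B)=\tau\beta_j$. It is solved by
\begin{equation}\label{eq:beta}
\beta_j=\frac{B\,m_j}{\tau-m_j},\qquad\text{where}\quad\sum_{j<k}\frac{m_j}{\tau-m_j}=1 .
\end{equation}
The last equation has a root $\tau_0>m_1$ and a root $\tau_i\in(m_{i+1},m_i)$ for each $1\le i\le k-2$. So $A$ has $k-1$ simple eigenvalues $\theta_0>\dots>\theta_{k-2}$. Each $\theta_i$ gives two solutions $v$, one for each sign of $B$. At these solutions, the Jacobian of the limit equation has the eigenvalues $3\theta_i$ and $\theta_l-\theta_i$, $l\neq i$. We obtain exactly $2(k-1)$ libration points near $q_k$. They are non-degenerate, and there are two of each index $0,\dots,k-2$.

For these points $b_k\to1$, and $b_j=m_k^{1/3}(\beta_j+o(1))$ for $j<k$. So $k$ is the last entry of the list. For $\tau_0$, all the $\beta_j$ have the sign of $B$. The two points are concave, with interior body $p$ if $B>0$ and $k$ if $B<0$. For $\tau_i$ with $i\geq1$ and $B>0$, formula \eqref{eq:beta} shows that the smallest $\beta_j$ is $\beta_i<0$ and the largest is $\beta_{i+1}>0$. For $B<0$ the roles of $i$ and $i+1$ are exchanged. These two points are therefore convex, with labels
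\[
(p,\,i,\,i+1,\,k)\qquad\text{and}\qquad(p,\,i+1,\,i,\,k).
\]
So the points of type (c) have pairwise different labels.

\paragraph{Conclusion.} The entry $k$ is last exactly for the points of type (c). The point of type (b) is convex and its label contains $k$, unlike the convex points of type (a). Hence all labels are different. Among the new points (b) and (c), one has interior body $p$, one has interior body $k$, and the rest are convex. This gives the statement on interior bodies. Finally, the polynomial $P_k(t)=\sum_p t^{\ind p}$ satisfies $P_2=3$ and
\[
P_k=t\,P_{k-1}+1+2(1+t+\dots+t^{k-2}).
\]
Therefore $P_k=\sum_{j=0}^{k-2}(2j+3)t^j$, and $P_k(1)=k^2-1$. \qed

\subsection{Proof of Proposition~\ref{prop:hier} on Dziobek configurations}\label{app:hier}

We use induction on $n$. For $n=3$, the manifold $\calS_3$ has three components, one for each choice of the middle body. On each of them $W_m$ is a proper function of the two gaps, with positive definite Hessian. This gives three non-degenerate minima with different interior bodies.

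Let $n\geq4$. Fix $m'=(m_1,\dots,m_{n-1})$ for which both the inductive hypothesis and Proposition~\ref{prop:libration} hold, and let $m_n\to0$.

\paragraph{Possible limits.} Consider a sequence of Dziobek configurations. By Lemma~\ref{lem:bounds} all distances are at most $2$, and those among the first $n-1$ bodies are bounded below. The distances $r_{jn}$ are also bounded below, since otherwise equation \eqref{eq:cc} for body $n$ would contain exactly one unbounded term. So the products $x_ix_j$, $i\ne j$, are bounded and at most $7/8$. After passing to a subsequence they converge, and one of the following cases occurs.
\begin{enumerate}
\item[(I)] The vector $x$ converges to some $(x',x_n^0)$. As in the proof of Proposition~\ref{prop:compact}, the limiting distances are not all equal to $1$, so $x'\neq0$. In the limit, the equations $E_0=\dots=E_{n-1}=0$ say that $x'$ solves \eqref{eq:system} for the masses $m'$. The equation $E_n=0$ says that $x_n^0$ is the number $\xi$ associated with $x'$ in Lemma~\ref{lem:xi}. So the limit is the configuration constructed from $x'$ in Theorem~\ref{thm:real}, with body $n$ at the point $q_0$.
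\item[(II)] Some entry of $x$ tends to infinity. Then all the other entries tend to zero, and $E_0=0$ shows that the unbounded entry is $x_n$. The first $n-1$ bodies tend to a regular simplex with unit edges in $\R^{n-2}$. By \eqref{eq:cc}, body $n$ tends to a libration point of $V_{n-1}$.
\end{enumerate}
These limits form a finite subset of $\calS_n$, with one point for each element of $\calD(m')$ and one for each libration point.

\paragraph{Continuation of the limits.} The orientation-preserving isometries of $\R^{n-2}$ act freely on configurations of dimension at least $n-3$. Near each limit we may therefore use local coordinates $(y,p)$ on $\calS_n$, where $y$ describes the first $n-1$ bodies modulo these isometries and $p$ is the position of the last body. Then
\[
W_m=W_{m'}(y)+m_nV(y,p),\qquad V=\sum_{j<n}m_j\psi(|p-q_j|),
\]
and we verify the hypotheses of Lemma~\ref{lem:perturb}.

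In case (II), the mutual distances of the first $n-1$ bodies serve as the coordinates $y$, and the regular simplex is a non-degenerate minimum of $W_{m'}$. So each libration point continues to exactly one Dziobek configuration, which is non-degenerate and has the same index.

In case (I), the first $n-1$ bodies span a hyperplane $\Pi$. By reflection symmetry, the Hessian of $W_{m'}$ splits into tangential and normal parts. The tangential part is non-degenerate by the inductive hypothesis. On normal displacements $(\eta_1,\dots,\eta_{n-1})$ the Hessian is
\[
\sum_{i<j}m_im_j(1-r_{ij}^{-3})(\eta_i-\eta_j)^2=\sum_{i<j}\Delta_i\Delta_j(\eta_i-\eta_j)^2=-\Big(\sum_i\Delta_i\eta_i\Big)^2 .
\]
Its kernel consists of the displacements that are affine functions of position, and these are infinitesimal isometries. So the normal part contributes exactly one direction, which is negative.

It remains to examine $V(y,\cdot)$ at $q_0$, which is a critical point by Theorem~\ref{thm:real}. Put the origin in $\Pi$. Since $q_0\notin\Pi$, the projection of $p$ to $\Pi$ and $|p|^2$ are local coordinates near $q_0$. The map from these coordinates to the vector $(|p-q_j|^2)_{j<n}$ is affine, and it is injective because the $q_j$ span $\Pi$. The function $s\mapsto\psi(\sqrt s)$ has positive second derivative. Hence $q_0$ is a non-degenerate minimum. So each element of $\calD(m')$ continues to exactly one Dziobek configuration, which is non-degenerate and whose index is larger by one.

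\paragraph{Labels.} In case (II), choose the sign of $x$ so that $x_n\to+\infty$. Then $x_j=(1-r_{jn}^{-3})/x_n$ for $j<n$. The list starts with $n$ and continues with the other bodies by decreasing distance to body $n$. For small $m_n$ the label is thus that of the libration point, with $n$ in place of $p$. These labels are pairwise different, and all of them have $n$ at an end.

In case (I), we have $x\to(x',\xi)$. By Lemma~\ref{lem:xi}, $\xi$ lies strictly between the negative and the positive entries of $x'$, so $n$ is not at an end of the list. If the configuration of $x'$ is convex, the label is unchanged. If it is concave, choose the sign so that $x'$ has one negative entry. Then $c>0$, as in the proof of Lemma~\ref{lem:ties}, and so $\xi>0$. The new configuration is concave with the same interior body, and deleting $n$ from its list gives the list of $x'$. By the inductive hypothesis these labels are pairwise different, and they differ from those of case (II).

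\paragraph{Counting.} The polynomial $D_n(t)=\sum_{q\in\calD(m)}t^{\ind q}$ satisfies $D_3=3$ and $D_n=t\,D_{n-1}+P_{n-1}$. Since $j(j+2)+(2j+3)=(j+1)(j+3)$, we obtain
\[
D_n(t)=\sum_{j=0}^{n-3}(j+1)(j+3)\,t^j,\qquad D_n(1)=\nu_n .
\]
A body $j<n$ is interior in $n-3$ configurations of case (I) and in one of case (II). Body $n$ is interior in none of case (I) and in $n-2$ of case (II). So each body is interior in exactly $n-2$ configurations. \qed

\end{appendices}

\begin{thebibliography}{99}

\bibitem{Alb03} A. Albouy, On a paper of Moeckel on central configurations, \emph{Regul. Chaotic Dyn.} 8 (2003), 133--142.

\bibitem{Alb15} A. Albouy, Are Palmore's ``ignored estimates'' on the number of planar central configurations correct?, arXiv:1501.00694.

\bibitem{AF24} A. Albouy and A. C. Fernandes, Limit of a family of central configurations and bounds on the Brehm--Wintner--Conley matrix, preprint.

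\bibitem{AFS08} A. Albouy, Y. Fu and S. Sun, Symmetry of planar four-body convex central configurations, \emph{Proc. R. Soc. A} 464 (2008), 1355--1365.

\bibitem{AK12} A. Albouy and V. Kaloshin, Finiteness of central configurations of five bodies in the plane, \emph{Ann. of Math.} 176 (2012), 535--588.

\bibitem{Dzi00} O. Dziobek, \"Uber einen merkw\"urdigen Fall des Vielk\"orperproblems, \emph{Astron. Nachr.} 152 (1900), 33--46.

\bibitem{GP74} V. Guillemin and A. Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{Ham02} M. Hampton, \emph{Concave central configurations in the four-body problem}, Ph.D. thesis, University of Washington, 2002.

\bibitem{HJ11} M. Hampton and A. Jensen, Finiteness of spatial central configurations in the five-body problem, \emph{Celest. Mech. Dynam. Astronom.} 109 (2011), 321--332.

\bibitem{HM06} M. Hampton and R. Moeckel, Finiteness of relative equilibria of the four-body problem, \emph{Invent. Math.} 163 (2006), 289--312.

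\bibitem{LL26} K. Liu and Y. Liu, Generic finiteness of planar central configurations in the Newtonian $N$-body problem, arXiv:2612.21783.

\bibitem{MB32} W. D. MacMillan and W. Bartky, Permanent configurations in the problem of four bodies, \emph{Trans. Amer. Math. Soc.} 34 (1932), 838--875.

\bibitem{Mer08} J. C. Merkel, Morse theory and central configurations in the spatial $N$-body problem, \emph{J. Dynam. Differential Equations} 20 (2008), 653--668.

\bibitem{Moe01} R. Moeckel, Generic finiteness for Dziobek configurations, \emph{Trans. Amer. Math. Soc.} 353 (2001), 4673--4686.

\bibitem{Mou10} F. R. Moulton, The straight line solutions of the problem of $n$ bodies, \emph{Ann. of Math.} 12 (1910), 1--17.

\bibitem{Pac87} F. Pacella, Central configurations of the $N$-body problem via equivariant Morse theory, \emph{Arch. Ration. Mech. Anal.} 97 (1987), 59--74.

\bibitem{Pal75} J. I. Palmore, Classifying relative equilibria I, II, \emph{Bull. Amer. Math. Soc.} 79 (1973), 904--908, and 81 (1975), 489--491.

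\bibitem{Sch35} I. J. Schoenberg, Remarks to Maurice Fr\'echet's article ``Sur la d\'efinition axiomatique d'une classe d'espace distanci\'es vectoriellement applicable sur l'espace de Hilbert'', \emph{Ann. of Math.} 36 (1935), 724--732.

\bibitem{Sma71} S. Smale, Problems on the nature of relative equilibria in celestial mechanics, in \emph{Manifolds--Amsterdam 1970}, Lecture Notes in Math. 197, Springer, 1971, 194--198.

\bibitem{Tom26} T. S. Tomar, Finiteness of central configurations of six bodies in the plane for all positive masses, arXiv:2612.44272.

\bibitem{Xia91} Z. Xia, Central configurations with many small masses, \emph{J. Differential Equations} 91 (1991), 168--179.

\end{thebibliography}

\end{document}
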